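\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ms}{\overline{\rm MS}}
\newcommand{\diag}{\mathop{\rm diag}}

\begin{document}
\title{All-Order Renormalization of the Cabibbo-Kobayashi-Maskawa Matrix from Quark Pole Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the renormalized Cabibbo-Kobayashi-Maskawa (CKM) matrix at every loop order using only the quark pole masses of the standard model without mixing. The counterterm makes amplitudes ultraviolet finite, is gauge independent and infrared finite, preserves unitarity, and singles out no generation and no process. At one loop it is the Kniehl-Sirlin counterterm. A limiting case extends the zero-momentum counterterm of Gambino, Grassi and Madricardo to all orders. Up to powers of the light fermion masses, we prove that the renormalized matrix is, to all orders, the one that appears in the low-energy weak Lagrangian, and that this property determines it. To the same accuracy we sum the counterterm in closed form in terms of one flavor-diagonal function and give it through two loops.
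\end{abstract}
\maketitle

\section{Introduction}

Electroweak corrections to quark flavor transitions are now computed at two loops, so the CKM matrix \cite{ckm} needs a definition that holds beyond one loop. Its renormalization was first studied for two generations in Ref.~\cite{ms} and for three in Ref.~\cite{ds}. Write the bare matrix as $V^0=V+\delta V$. A prescription for $\delta V$ in the standard model (SM) can be judged by five criteria.
\begin{enumerate}
\item Physical amplitudes are ultraviolet finite.
\item The counterterm and the physical amplitudes are gauge independent.
\item Both $V$ and $V^0$ are unitary.
\item The counterterm is infrared finite and singles out no generation and no process.
\item Heavy particles decouple: after $t$, $W$, $Z$ and the Higgs boson are integrated out, the mixing matrix in the effective Lagrangian is $V$ itself, up to power corrections.
\end{enumerate}
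The first three are those of Diener and Kniehl \cite{dk}, who also ask for an equal treatment of the generations. The fifth was stressed in Refs.~\cite{gkp,ggm}. It matters because the CKM elements are mostly measured at low energy. The $\ms$ scheme satisfies the first four criteria and violates the fifth.

Most other prescriptions stop at one loop. The counterterm of Ref.~\cite{ds} is gauge dependent. Gambino, Grassi and Madricardo repaired it by subtracting at zero momentum \cite{ggm}, but noted that their combination of self-energies need not remain gauge independent at two loops. Ref.~\cite{dkr} lists the extension of that scheme as unresolved. Refs.~\cite{bbs,dk} compare the $W$ decay amplitude with that of a theory without mixing. Kniehl and Sirlin \cite{ks1,ks2} use off-diagonal mass counterterms. Their version in Ref.~\cite{ks2} treats the generations equally and gives amplitudes that stay regular when two quarks lighter than the $W$ become degenerate.

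Three proposals address higher orders. Zhou \cite{zhou} continues the comparison with zero mixing to $n$ loops and restores unitarity by a recursion. That argument needs the divergent and gauge-dependent parts of the unmodified counterterm to obey the unitarity condition, which is inferred there from renormalizability and not derived. Denner, Kraus and Roth \cite{dkr} require that the unitary factor of a $W$ decay form factor receive no corrections. This is an all-order condition, but it refers to one process, and the form factor has soft singularities that depend on both quark masses. Drauk\v{s}as \cite{dr} sorts the self-energies by their mass structures and describes how to continue this to any order. For scalar mixing, an all-order treatment of mass and coupling counterterms appeared recently \cite{ft}. To our knowledge no CKM prescription has been shown to satisfy all five criteria beyond one loop, and no two-loop counterterm has been given outside minimal subtraction.

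We supply both. We keep the zero-mixing reference theory of Refs.~\cite{bbs,dk,zhou}, but take from it only pole masses. As in Refs.~\cite{ks1,ks2}, we renormalize the mass matrices first and diagonalize afterwards. Section~\ref{s:one} presents the idea at one loop. Section~\ref{s:n} gives the prescription at $n$ loops and proves criteria 1--4 with the full mass dependence. Section~\ref{s:eft} proves criterion 5 and uniqueness. Section~\ref{s:two} contains the closed form and the two-loop counterterm.

\section{One-Loop Renormalization from Pole Masses}\label{s:one}

We work in $D=4-2\epsilon$ dimensions with $\ms$ scale $\mu$. The Yukawa interaction is $-\bar Q Y_u\tilde\Phi u_R-\bar Q Y_d\Phi d_R+{\rm h.c.}$, and the renormalized matrices are
\begin{equation}
Y_u=\hat y_u,\qquad Y_d=V\hat y_d,\qquad \hat y_q=\diag(y_{q,1},y_{q,2},y_{q,3}).
\label{Y}
\end{equation}
Here $V$ is unitary. Unless stated otherwise, the $y_{q,i}$ are positive, distinct for each charge, and away from particle thresholds. The tree-level masses are $m_{q,i}=y_{q,i}v/\sqrt2$. We write the bare matrices as
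\begin{equation}
Y^0_u=\mu^\epsilon(1+E_u)\hat y_u,\qquad Y^0_d=\mu^\epsilon V(1+E_d)\hat y_d .
\label{bare}
\end{equation}
If the columns of $U_q$ are the normalized eigenvectors of $(1+E_q)\hat y_q^2(1+E_q)^\dagger$, then
\begin{equation}
V^0=U_u^\dagger VU_d .
\label{V0}
\end{equation}
At first order $U_q=1+A_q$, so
\begin{equation}
\delta V=VA_d-A_uV,\qquad
(A_q)_{lj}=\frac{m_{q,j}^2(E_q)_{lj}+m_{q,l}^2(E_q)_{jl}^*}{m_{q,j}^2-m_{q,l}^2}\quad(l\ne j).
\label{dV1}
\end{equation}
The diagonal entries of $A_q$ only change quark phases and can be set to zero.

To choose $E_q$, switch off the mixing and consider a quark of mass $m$ whose doublet partner has mass $m'$. At one loop, only $W$ and charged Goldstone exchange distinguish between quarks of equal charge and mass with different partners. The standard self-energies \cite{denner} give the corresponding relative shift of the pole mass, up to terms that do not depend on the partner:
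\begin{equation}
h(m,m')=\frac{g^2}{32\pi^2}\,{\rm Re}\left[\left(1+\frac{m^2+m'^2}{2M_W^2}\right)B_1+\frac{m'^2}{M_W^2}B_0\right],
\label{h}
\end{equation}
\begin{equation}
B_0=\frac1\epsilon-\int_0^1dx\,\ln\frac{\chi}{\mu^2},\qquad
B_1=-\frac1{2\epsilon}+\int_0^1dx\,x\ln\frac{\chi}{\mu^2},
\end{equation}
where $\chi=xM_W^2+(1-x)m'^2-x(1-x)m^2$.

Suppose the three down-type quarks of the unmixed theory are to have a common pole mass $m$. Their bare Yukawa couplings must then be proportional to $1-h(m,m_{u,i})$. We rotate this diagonal matrix to the down-type mass basis and, in row $l$, set $m=m_{d,l}$. The up-type quarks are treated in the same way. Off the diagonal this gives
\begin{equation}
(E_d)_{lj}=-\sum_iV^*_{il}V_{ij}\,h(m_{d,l},m_{u,i}),\qquad
(E_u)_{ki}=-\sum_jV_{kj}V^*_{ij}\,h(m_{u,k},m_{d,j}).
\label{E1}
\end{equation}
Terms in $h$ that do not depend on the partner cancel by unitarity.

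This reproduces the known counterterms. In the notation of Ref.~\cite{ks2}, $B_0=-2\Delta-I$ and $B_1=\Delta+I-J$. Then $-(E_u)_{ii'}m_{u,i'}$ is the off-diagonal mass counterterm $\delta m^{(+)}_{ii'}$ in Eq.~(6) of that paper. Our one-loop $\delta V$ is therefore the Kniehl-Sirlin one and shares its regular degenerate limit. If the first argument of $h$ is set to zero, Eq.~(\ref{dV1}) becomes the zero-momentum counterterm in Eqs.~(4) and (18) of Ref.~\cite{ggm}. In both cases the partner-dependent term of lowest order in the quark masses is
\begin{equation}
h=\frac{g^2m'^2}{256\pi^2M_W^2}\left(\frac6\epsilon+6\ln\frac{\mu^2}{M_W^2}+11\right)+\cdots,
\end{equation}
which gives Eq.~(8) of Ref.~\cite{zhou}.

Unlike the original derivations, this one uses no off-diagonal self-energy and no vertex function. That is why it can be continued to higher orders.

\section{n-Loop Renormalization of the CKM Matrix}\label{s:n}

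All quantities below are formal series in the number of loops, with QCD included. We take three standard properties of SM perturbation theory from the literature. As in Ref.~\cite{dkr}, any symmetry-restoring counterterms required by $\gamma_5$ are understood to be included.
\begin{enumerate}
\item[(A)] \emph{Minimal subtraction} \cite{ren,ggm,dkr}. Physical amplitudes are ultraviolet finite and gauge independent when expressed through the $\ms$ parameters of the gauge-invariant Lagrangian. The bare Yukawa matrices are $Y_q^0=\mu^\epsilon Z_q\bar Y_q$, where a bar denotes an $\ms$ parameter. The matrices $Z_q$ can be taken gauge independent and flavor covariant. At each order they are polynomials in $1/\epsilon$ and the couplings.
\item[(B)] \emph{Pole masses} \cite{pole}. In the SM without mixing, the quark pole masses are gauge-independent, ultraviolet- and infrared-finite functions of the $\ms$ parameters, smooth away from thresholds. For an unstable quark we use the real part of the pole.
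\item[(C)] \emph{Large-mass expansion} \cite{eft}. Let some Yukawa couplings be proportional to $\rho\to0$. Call those fermions light and all other massive particles heavy. Low-energy amplitudes and light pole masses are then reproduced by ${\rm QCD}\times{\rm QED}$ with higher-dimensional operators. Its mass matrices and Wilson coefficients come from Taylor-expanded diagrams and are power series in the light Yukawa couplings. Heavy pole masses tend to their values at $\rho=0$. At each loop order the expansion runs in powers and logarithms of $\rho$ and can be differentiated term by term.
\end{enumerate}
We write $\simeq$ for equality up to terms that are suppressed, at each loop order, by at least one power of $\rho$ times logarithms.

We first define the reference theory. It is the unmixed SM with $\ms$ Yukawa matrices $\hat y_u$ and $\diag(\eta_1,\eta_2,\eta_3)$. Its other $\ms$ parameters are those of the actual theory. Its down-type pole masses are
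\begin{equation}
M_i=\frac{v}{\sqrt2}\,\eta_i\,[1+\Delta_i(\eta_1,\eta_2,\eta_3)],
\end{equation}
where $v$ is the tree-level vacuum value and $\Delta_i$ contains all loops, tadpoles included. For a given $y>0$ we impose
\begin{equation}
M_1=M_2=M_3,\qquad \eta_1\eta_2\eta_3=y^3,
\label{cond}
\end{equation}
and set $k^d_i(y)=y/\eta_i$. These conditions are equivalent to
\begin{equation}
k^d_i=\left.\frac{1+\Delta_i}{[(1+\Delta_1)(1+\Delta_2)(1+\Delta_3)]^{1/3}}\right|_{\eta_l=y/k^d_l}.
\label{krec}
\end{equation}
Each generation number is conserved in the reference theory. Equality of the three masses is therefore not a threshold, and the $\Delta_i$ can be expanded around $\eta_l=y$. Since $\Delta_i$ starts at one loop, the $n$-loop term on the right involves the $k^d_l$ only through $n-1$ loops. Hence Eq.~(\ref{krec}) has exactly one solution with $k^d_i=1$ at tree level.

By (B) and induction this solution is real, finite and gauge independent. By uniqueness, a permutation of the $y_{u,i}$ permutes the $k^d_i$. In particular $k^d_i=k^d_l$ whenever $y_{u,i}=y_{u,l}$. Exchanging the roles of the up-type and down-type quarks defines $k^u_j(y)$, with the same properties.

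Let $\Pi^u_i$ and $\Pi^d_j$ project on the eigenvectors of $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$. In the basis (\ref{Y}), $(\Pi^u_i)_{ab}=\delta_{ai}\delta_{bi}$ and $(\Pi^d_j)_{ab}=V_{aj}V^*_{bj}$. Our prescription is
\begin{equation}
\boxed{\;\bar Y_q=R_qY_q,\qquad
R_d=\sum_{i,j}\frac{\Pi^d_j\,\Pi^u_i}{k^d_i(y_{d,j})},\qquad
R_u=\sum_{i,j}\frac{\Pi^u_i\,\Pi^d_j}{k^u_j(y_{u,i})}\;}
\label{def}
\end{equation}
imposed at $\mu=M_W$. We show in Section~\ref{s:eft} that the choice of scale affects $V$ only through power-suppressed terms that start at two loops. Comparison with Eq.~(\ref{bare}) gives
\begin{equation}
1+E_u=Z_uR_u,\qquad 1+E_d=V^\dagger Z_dR_dV .
\label{E}
\end{equation}
At one loop $Z_q$ supplies the pole of Eq.~(\ref{E1}) and $R_q$ supplies its finite part.

It remains to diagonalize. Drop the label $q$ and put $T=E+E^\dagger+E^\dagger E$. For each $j$ define a vector $w$ by
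\begin{equation}
w_j=1,\qquad w_l=\frac{y_l^2\,(Tw)_l-y_j^2\,(Tw)_j\,w_l}{y_j^2-y_l^2}\quad(l\ne j).
\label{wrec}
\end{equation}
As $T$ starts at one loop, this fixes $w$ order by order. Eq.~(\ref{wrec}) states that
\begin{equation}
\hat y^2(1+T)w=\lambda_jw,\qquad \lambda_j=y_j^2\,[1+(Tw)_j].
\label{eig}
\end{equation}
Multiplying by $1+E$ shows that $(1+E)w$ is an eigenvector of $(1+E)\hat y^2(1+E)^\dagger$. We normalize it and take it as column $j$ of $U$. Equations (\ref{krec})--(\ref{wrec}) and (\ref{V0}) now give $\delta V$ at every order.

We verify the criteria in turn.

\emph{Finiteness.} The map $Y_q\mapsto\bar Y_q$ is the identity at tree level and has finite coefficients. It is therefore an invertible finite change of parameters. (That mixing schemes are related to $\ms$ by finite transformations was emphasized in Ref.~\cite{pil}.) An amplitude computed from the bare matrices (\ref{bare}) is the $\ms$ amplitude with Eq.~(\ref{def}) substituted, so it is finite by (A). Passing to the basis with diagonal bare masses and mixing matrix $V^0$ is a linear redefinition of the quark fields, which does not change amplitudes.

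\emph{Gauge independence.} The ingredients of Eq.~(\ref{E}) are $Z_q$ and $k^q_i$, and neither depends on the gauge parameters. The same then holds for $E_q$, $U_q$ and $\delta V$. Amplitudes are gauge independent at fixed $\bar Y_q$ by (A), and hence at fixed $V$ and $\hat y_q$.

\emph{Unitarity.} The columns $u_j$ of $U$ are eigenvectors of a Hermitian matrix, so the $\lambda_j$ are real and $(\lambda_j-\lambda_l)u_l^\dagger u_j=0$. For $l\ne j$ the series $\lambda_j-\lambda_l$ has a nonzero leading term, and thus $u_l^\dagger u_j=0$ at every order. Therefore $U_u$, $U_d$ and $V^0$ are unitary.

\emph{Infrared finiteness and symmetry.} The $Z_q$ contain only ultraviolet poles, and the $k^q_i$ are finite. So $\delta V$ has no infrared singularity, and any observable that is infrared safe in the $\ms$ scheme remains so. No transition amplitude enters the definition. Eq.~(\ref{def}) is covariant under changes of weak basis and under separate permutations of the up-type and down-type quarks.

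\emph{Criteria 1--4 thus hold at every loop order, with the full dependence on all quark masses.} The $y_{q,i}$ and the remaining parameters may afterwards be traded for pole masses or other finite gauge-independent inputs.

The prescription is also exact at complete degeneracy. If $y_{d,1}=y_{d,2}=y_{d,3}=y$, then $k^u_j=1$, so $\bar Y_u=\hat y_u$ and $\bar Y_d=\diag(y/k^d_i)\,V$. A rotation of $d_R$ removes $V$ and leaves the reference theory itself. The theory is then unmixed and has three equal pole masses, to all orders.

Finally we need the $k_i$ when the three reference quarks are light. By (C) their running masses in the effective theory are $m^{\rm eff}_i\simeq c_i\eta_i$, where the $c_i$ do not depend on any light Yukawa coupling. Their pole masses are $M_i\simeq m^{\rm eff}_i(1+\delta_i)$, with $\delta_i$ computed in ${\rm QCD}\times{\rm QED}$. The three quarks have the same color and charge, so the $\delta_i$ coincide when the $m^{\rm eff}_i$ do. Hence $\eta_i\propto1/c_i$ solves Eq.~(\ref{cond}) up to power corrections. In the recursion (\ref{krec}) these corrections are multiplied only by logarithms, so
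\begin{equation}
k_i(y)\simeq\frac{c_i}{(c_1c_2c_3)^{1/3}} .
\label{klim}
\end{equation}
In particular the ratios of the $c_i$ are gauge independent.

Apply this with only the three reference quarks counted as light. It shows that $k^q_i(0)=\lim_{y\to0}k^q_i(y)$ exists at each order and is gauge independent. If we use $k^q_i(0)$ in Eq.~(\ref{def}), the proofs of criteria 1--4 are unchanged, and the one-loop counterterm is that of Ref.~\cite{ggm}. \emph{The zero-momentum counterterm therefore also has a gauge-independent, unitary extension to all orders.} Below we return to Eq.~(\ref{def}) as written.

\section{Relationship between the Renormalized CKM Matrix and the Low-Energy Weak Couplings}\label{s:eft}

The condition of Refs.~\cite{bbs,zhou} gives one amplitude its zero-mixing form, and Ref.~\cite{zhou} found that it conflicts with unitarity. We now ask how far our matrix gives \emph{all} low-energy couplings their zero-mixing form. Let every Yukawa coupling except $y_t=y_{u,3}$ be proportional to $\rho$, with $V$ and the ratios of the light couplings fixed. We do not expand in the mixing angles or in $m_t/M_W$.

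\emph{Step 1: the effective mass matrices.} Work in a basis where $\bar Y_u$ is diagonal. At $\rho=0$ the Feynman rules are invariant under
\begin{equation}
{\cal G}=U(2)_Q\times U(2)_u\times U(3)_d\times U(1)_t .
\end{equation}
The first two factors act on the first two generations of $Q$ and $u_R$, the third acts on $d_R$, and the last rotates $Q_3$ and $t_R$ by a common phase. The use of this symmetry to keep all orders in $y_t$ is familiar from minimal flavor violation \cite{mfv}.

By (C) the matching coefficients are ${\cal G}$-covariant power series in the light couplings. At zeroth order the kinetic matrix of $d_L$ has the form $\diag(a,a,a')$, and those of the other light quark fields are multiples of the identity. The fields can therefore be normalized without breaking ${\cal G}$. Call the normalized left-handed down-type fields $d'_{L,i}$.

The light quark couplings form three blocks: the upper $2\times2$ block of $\bar Y_u$, the first two rows of $\bar Y_d$, and the third row of $\bar Y_d$. These are irreducible representations of ${\cal G}$, inequivalent to each other and to the conjugates of all three. The blocks of the effective mass matrices transform in the same way. By Schur's lemma each is, at first order, a multiple of the corresponding Yukawa block:
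\begin{equation}
{\cal M}_u\simeq c_u\diag(\bar y_{u,1},\bar y_{u,2}),\qquad
{\cal M}_d\simeq\diag(c_s,c_s,c_b)\,\bar Y_d .
\label{M}
\end{equation}
The coefficients do not depend on the light couplings, so they are those of the unmixed SM. Define
\begin{equation}
\kappa=\frac{c_b}{c_s},\qquad K=\diag(1,1,\kappa).
\label{kappa}
\end{equation}
Thus $\kappa$ is the ratio of the electroweak threshold factors of $m_b$ and $m_s$ without mixing.

\emph{Step 2: the reference theories.} For $k^d_i(y_{d,j})$ the reference quarks are light, with $(c_1,c_2,c_3)=(c_s,c_s,c_b)$. Eq.~(\ref{klim}) gives $k^d_i\simeq\kappa^{-1/3}K_{ii}$ for every $j$.

For $k^u_j(y_{u,1})$ and $k^u_j(y_{u,2})$ all six quarks of the reference theory are light. Its three generations are identical at $\rho=0$, so the three $c_j$ are equal and $k^u_j\simeq1$.

For $k^u_j(y_t)$ the reference quarks are heavy, and their pole masses tend to those at $\rho=0$. There equal couplings give equal masses, so again $k^u_j\simeq1$. Summing the projectors in Eq.~(\ref{def}), we find
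\begin{equation}
R_u\simeq1,\qquad R_d\simeq\kappa^{1/3}K^{-1}.
\label{R}
\end{equation}

\emph{Step 3: the change of basis.} To use Eq.~(\ref{M}) we diagonalize $\bar Y_u=R_u\hat y_u$ by Eq.~(\ref{wrec}), with $E=R_u-1$. The coefficients $y_l^2/(y_j^2-y_l^2)$ and $y_j^2/(y_j^2-y_l^2)$ stay bounded as $\rho\to0$. The rotation of $Q$ is therefore $\simeq1$, and $\bar y_{u,i}/y_{u,i}\simeq1$ by Eq.~(\ref{eig}). In the new basis
\begin{equation}
\bar Y_d\simeq\kappa^{1/3}K^{-1}V\hat y_d,\qquad\text{so that}\qquad
{\cal M}_d\simeq c_s\kappa^{1/3}\,V\hat y_d .
\label{Md}
\end{equation}
The matrix $K$ has cancelled. The effective down-type masses are in the ratios of the $y_{d,j}$, and the mass eigenfields $d_{L,j}$ are given by
\begin{equation}
d'_{L,i}\simeq\sum_jV_{ij}\,d_{L,j}.
\label{rot}
\end{equation}
No other light quark field has to be rotated.

\emph{Step 4: the operators.} At zeroth order in the light couplings, the Wilson coefficients in the primed basis are computed at $\rho=0$, where the mixed and unmixed theories coincide. At first order, as for the dipole operators, Eq.~(\ref{M}) lets us replace each Yukawa block by the corresponding block of ${\cal M}_q$. The factors multiplying it are again computed at $\rho=0$. We have proved criterion 5 in the following form.

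\emph{To all orders in the gauge, Higgs and top Yukawa couplings, and up to power corrections, the low-energy Lagrangian follows from that of the unmixed SM by the substitution (\ref{rot}), with the same unitary matrix $V$ in every operator. Where a mass matrix multiplies an operator, it is the one in Eq.~(\ref{Md}).}

For example, ${\cal G}$ allows only one quark structure in the charged semileptonic interaction:
\begin{equation}
C\sum_{a=1,2}(\bar u_{L,a}\gamma^\mu d'_{L,a})(\bar\ell_L\gamma_\mu\nu_L)
\simeq C\sum_{a=1,2}\sum_jV_{aj}\,(\bar u_{L,a}\gamma^\mu d_{L,j})(\bar\ell_L\gamma_\mu\nu_L).
\label{sl}
\end{equation}
The constant $C$ depends neither on the quark flavors nor on $V$. Likewise, the flavor-changing neutral currents of down-type quarks come from $\bar d'_{L,3}\gamma^\mu d'_{L,3}$, and carry $V^*_{tl}V_{tj}$ times a coefficient of the unmixed theory. At leading power, then, the zero-mixing form and unitarity are compatible at all orders. This is consistent with the unitarity violation in Eq.~(10) of Ref.~\cite{zhou}, every term of which contains a down-type mass.

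The converse also holds. Suppose another prescription has a unitary matrix $V'$ for which the semileptonic coefficients are $\simeq C'V'_{aj}$, with a single constant $C'$. By Eq.~(\ref{sl}) the first two rows of $V'$ are proportional to those of $V$, up to quark phases. The rows have unit length, so the factor is a phase. Orthogonality then fixes the third row up to a phase. \emph{Every prescription that satisfies criteria 3 and 5 therefore agrees with ours, up to rephasing and power corrections.}

We can now bound the effect of the scale in Eq.~(\ref{def}). Steps 1--4 hold for any $\mu$, and ${\rm QCD}\times{\rm QED}$ running multiplies all six coefficients in Eq.~(\ref{sl}) by a common factor. By the converse just proved, two choices of $\mu$ give matrices that agree at leading power to all orders. At one loop they agree for all masses, since Eq.~(\ref{E1}) contains the complete unrenormalized loop integrals, which are independent of $\mu$ at fixed bare parameters.

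\section{Closed Form and Two-Loop Value of the CKM Counterterm}\label{s:two}

We continue at leading power. By the uniqueness just shown, the results apply to every prescription that satisfies criteria 3 and 5.

In the basis of Eq.~(\ref{Md}), covariance under ${\cal G}$ makes $Z_u$ diagonal and gives $Z_d\simeq\diag(Z_s,Z_s,Z_b)$. Here $Z_s$ and $Z_b$ are the $\ms$ factors of the strange and bottom Yukawa couplings without mixing. Both $Y^0_d$ and $\bar Y_d$ are thus proportional to $S(z)V\hat y_d$ with $S(z)=\diag(1,1,e^z)$, for two values of $z$. Write $m_j=m_{d,j}$, and let ${\cal V}(z)$ be the unitary matrix of eigenvectors of
\begin{equation}
H(z)=S(z)V\hat m^2V^\dagger S(z),\qquad {\cal V}(0)=V.
\end{equation}
Up to phases, the bare and $\ms$ mixing matrices are
\begin{equation}
V^0\simeq{\cal V}(\zeta),\qquad \bar V(\mu)\simeq{\cal V}(-\ln\kappa),\qquad
\zeta=\ln\frac{Z_b}{Z_s}-\ln\kappa .
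\label{main}
\end{equation}

The eigenvectors can be found explicitly. Write one as $SVw$, and put $p_l=V^*_{tl}$. Since $V^\dagger S^2V=1+(e^{2z}-1)pp^\dagger$, the eigenvalue equation is $(\lambda-\hat m^2)w=(e^{2z}-1)(p^\dagger w)\,\hat m^2p$. For $z\neq0$ and nonzero $V_{tl}$ this gives
\begin{equation}
{\cal V}_{ij}(z)=N_j\,e^{z\delta_{i3}}\sum_l\frac{V_{il}V^*_{tl}\,m_l^2}{\lambda_j-m_l^2},\qquad
(e^{2z}-1)\sum_l\frac{|V_{tl}|^2m_l^2}{\lambda_j-m_l^2}=1 .
\label{closed}
\end{equation}
The second equation is a cubic for the $\lambda_j$, and $N_j$ normalizes the column. \emph{The whole loop series for $\delta V$ is thus reduced to the single function $\zeta$ of the unmixed theory.}

To expand Eq.~(\ref{main}), note that $dH/dz=\{\Pi^u_3,H\}$. With $P_{lj}={\cal V}^*_{tl}{\cal V}_{tj}$ and $r_{lj}=(\lambda_j+\lambda_l)/(\lambda_j-\lambda_l)$, first-order perturbation theory gives
\begin{equation}
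\frac{d\lambda_j}{dz}=2\lambda_jP_{jj},\qquad \frac{d{\cal V}}{dz}={\cal V}A,\qquad
A_{lj}=r_{lj}P_{lj}\quad(l\ne j),
\end{equation}
where we fix the phases by $A_{jj}=0$. It follows that $dP/dz=[P,A]$ and $dr_{lj}/dz=(r_{lj}^2-1)(P_{ll}-P_{jj})$. So $A'=dA/dz$ has zero diagonal and
\begin{equation}
A'_{lj}=r_{lj}[P,A]_{lj}+(r_{lj}^2-1)(P_{ll}-P_{jj})P_{lj}.
\end{equation}
If $\zeta_n$ is the $n$-loop term of $\zeta$, the one-loop and two-loop counterterms are
\begin{equation}
\delta V_1\simeq\zeta_1VA,\qquad
\delta V_2\simeq\zeta_2VA+\tfrac12\zeta_1^2\,V(A^2+A'),
\label{dV2}
\end{equation}
with $A$ and $A'$ evaluated at ${\cal V}=V$, $\lambda_j=m_j^2$.

The poles of $\zeta$ follow from the SM beta functions \cite{beta}. With $a=1/(16\pi^2)$,
\begin{equation}
\gamma\equiv\frac{d\ln(\bar y_b/\bar y_s)}{d\ln\mu^2}=-\frac34ay_t^2+\frac12a^2y_t^2b_2+\cdots,\qquad
\frac{d\ln y_t^2}{d\ln\mu^2}=-\epsilon+ab_1+\cdots,
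\end{equation}
\begin{equation}
b_1=\frac92y_t^2-8g_3^2-\frac94g^2-\frac{17}{12}g'^2,\qquad
b_2=\frac{13}2y_t^2-16g_3^2+\frac9{16}g^2-\frac{79}{48}g'^2 .
\end{equation}
They are obtained by integrating $d\ln(Z_b/Z_s)/d\ln\mu^2=-\gamma$ in pure poles.

For the finite part we use Martin's two-loop matching of the light fermion masses \cite{martin}, which was computed without CKM mixing and at leading power. It reads
\begin{equation}
c_f=\frac{v_L}{\sqrt2}\left[1+a\theta_f^{(1)}+a^2\theta_f^{(2)}+\cdots\right].
\end{equation}
Here $v_L$ is the minimum of the Landau-gauge effective potential. It serves only as a substitute for the Higgs mass parameter, and $\kappa$ is gauge independent by Eq.~(\ref{klim}). Put $t=y_t^2v_L^2/2$, $W=g^2v_L^2/4$, $L_t=\ln(t/\mu^2)$ and $L_W=\ln(W/\mu^2)$. We form $\ln(c_b/c_s)$ from Eqs.~(2.20), (2.21), (2.23) and (2.26) of Ref.~\cite{martin}. The terms written there with the factors $g_3^4$, $g_3^2g^2$ and $g_3^2g'^2$ cancel, and we obtain
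\begin{align}
\zeta_1&=-ay_t^2\left(\frac3{4\epsilon}+F\right),\label{z1}\\
\zeta_2&=-a^2\left(\frac{3y_t^2b_1}{8\epsilon^2}-\frac{y_t^2b_2}{4\epsilon}+g_3^2y_t^2\,G+G_{\rm ew}\right),\label{z2}
\end{align}
where
\begin{align}
F={}&\frac34\left[\frac56-L_t+\frac{W^2}{(t-W)^2}\ln\frac tW-\frac W{t-W}\right],\\
(t-W)^3G={}&(8t^2-8tW+6W^2)\,I_2+t(7t^2-17tW+22W^2)L_t^2+2tW(4t-7W)L_tL_W\nonumber\\
&+(35t^2W-23t^3-56tW^2+16W^3)L_t-(2t-3W)(7t-3W)WL_W\nonumber\\
&+\tfrac{92}3t^3-19t^2W+17tW^2+\tfrac43W^3,\\
I_2={}&(W-t)\left[{\rm Li}_2(1-W/t)+\tfrac12L_t^2\right]+WL_W(2-L_t)+2tL_t-\tfrac52(t+W),\\
G_{\rm ew}={}&\big[\theta_b^{(2)}-\theta_s^{(2)}\big]_{g_3=0}-\tfrac12\big[(\theta_b^{(1)})^2-(\theta_s^{(1)})^2\big].
\end{align}
The two-loop functions in $G_{\rm ew}$ are long. They are given analytically in the ancillary files of Ref.~\cite{martin}. Equations (\ref{dV2}), (\ref{z1}) and (\ref{z2}) are the complete two-loop counterterm at leading power, exact in the heavy masses.

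There are two analytic checks. First, the integrals in Eq.~(\ref{h}) give $h(0,m_t)-h(0,0)=ay_t^2[3/(4\epsilon)+F]$, so $\delta V_1$ agrees with Section~\ref{s:one}. Second, the effective ratio $m_b/m_s$ does not run, so $d\ln\kappa/d\ln\mu^2=-\gamma$. At order $g_3^2y_t^2$ this requires $\partial G/\partial\ln\mu^2=8+8\,\partial(tF)/\partial t$. Both sides indeed equal
\begin{equation}
7-6L_t-\frac{6W^2(t+W)}{(t-W)^3}\ln\frac tW+\frac{12W^2}{(t-W)^2}.
\end{equation}

The observed hierarchy $m_d\ll m_s\ll m_b$ simplifies the result further. In this limit $H/m_b^2$ tends to a matrix of rank one, built from $S$ times the third column of $V$. Similarly $m_d^2H^{-1}$ tends to one built from $S^{-1}$ times the first column. Up to terms of order $m_s^2/m_b^2$ and $m_d^2/m_s^2$,
\begin{equation}
{\cal V}_{ib}=\frac{S_{ii}V_{ib}}{\sqrt{1+(e^{2z}-1)|V_{tb}|^2}},\qquad
{\cal V}_{id}=\frac{S_{ii}^{-1}V_{id}}{\sqrt{1+(e^{-2z}-1)|V_{td}|^2}} .
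\end{equation}
The three products $V_{id}V_{ib}^*$ are all multiplied by the same factor. To this accuracy the angles of the unitarity triangle are therefore the same for $V$, $\bar V(\mu)$ and $V^0$, at every loop order. This was known for the running at low orders \cite{run} and for one-loop supersymmetric thresholds \cite{brp}. The size of the triangle does change:
\begin{equation}
\frac{|\bar V_{cb}(\mu)|}{|V_{cb}|}=\frac{|\bar V_{ub}(\mu)|}{|V_{ub}|}
=\frac{\kappa}{\sqrt{1+(\kappa^2-1)(1-|V_{tb}|^2)}} .
\label{vcb}
\end{equation}
For orientation take $t=4W$, $\mu^2=t$, $y_t=0.94$ and $g_3^2=1.36$. Then $F\approx0.49$ and $G\approx1.6$, which contribute about $2.7\times10^{-3}$ and $8\times10^{-5}$ to $\ln\kappa$. We have not evaluated $G_{\rm ew}$ numerically. Eq.~(\ref{vcb}) is the matching condition needed when measured CKM elements are used as initial values for $\ms$ running.

\section{Conclusion}

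Equations (\ref{cond}) and (\ref{def}) define the renormalized CKM matrix at all orders from the pole masses of the unmixed SM. Given the standard properties (A)--(C), we have proved that this definition satisfies all five criteria. It extends the one-loop Kniehl-Sirlin counterterm, and a limit of it extends the zero-momentum counterterm. At leading power it gives every low-energy weak coupling its zero-mixing form, and no other unitary matrix does so. At that accuracy the counterterm is given in closed form by Eqs.~(\ref{main}) and (\ref{closed}), and through two loops by Eqs.~(\ref{dV2}), (\ref{z1}) and (\ref{z2}).

Two questions are left open. The power-suppressed part of the counterterm is defined at every order, but we have evaluated it only at one loop, and from two loops on it can depend on the convention $\mu=M_W$. Regularity of the amplitudes when just two quarks become degenerate is established only at one loop.

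\end{document}
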